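# A short proof of the Kazama–Suzuki equivalence in arbitrary type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sato proved that, for every simple Lie algebra and every level $k\ne0,-h^\vee$, the Kazama–Suzuki and Feigin–Semikhatov–Tipunin coset functors are mutually quasi-inverse on blocks of weight modules and are compatible with spectral flow. We give a short proof. On Heisenberg highest weight vectors the two functors only relabel weights, and each of the required natural isomorphisms is given there by a one-line formula. The proof also removes the finiteness conditions on the modules.

## 1. Introduction

**Known results.** Let $V_{\sf af}$ be an affine vertex algebra of a simple Lie algebra $\mathfrak g$, and let $V_{\sf sc}$ be its Kazama–Suzuki coset [KS] with respect to a Cartan subalgebra. For $\mathfrak{sl}_2$, the equivalence between their module categories is due to Feigin, Semikhatov and Tipunin [FST] and to Sato [S1]. The general case is Sato's theorem [S2, Theorem 3.9]. In higher rank $V_{\sf sc}$ contains the vertex superalgebra of a nonzero lattice $K$, and for this reason the $\mathfrak{sl}_2$ argument does not carry over [S2, Remark 4.7].

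Write $\Omega^\pm$ for the two coset functors. Sato's proof has four parts.

1. A module $M$ is embedded in $\Omega^-\Omega^+M$ by conjugating the affine action with the exponential of a quadratic operator.
2. Character formulas show that this embedding is onto.
3. To show that $\Omega^+$ is full and essentially surjective, a module over a larger algebra is constructed on an infinite sum of spectral flow twists. This uses local systems of fields and the representation theory of lattice vertex superalgebras.
4. The spectral flow statements are deduced from this construction, using the explicit inverse of a Gram matrix.

I know of no other proof of the general theorem. Analogous equivalences have since been obtained, by the method of [S1] or by relative semi-infinite cohomology, for $W$-superalgebras with a rank one Heisenberg subalgebra [CGNS, FN] and for torus orbifolds [CDS]. Those settings have no counterpart of $K$.

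**What is new.** We replace all four parts by the following argument. Describe a module by its spaces of Heisenberg highest weight vectors. These are indexed by the root lattice $Q$ on the affine side, and by $L^+=\mathbb Z^{\Delta^+}$ on the coset side. The functor $\Omega^+$ pulls the index back along a surjection $p:L^+\to Q$ with kernel $K$, and $\Omega^-$ pulls it back along a section $f^+$. Then $\Omega^-\Omega^+\simeq\mathrm{id}$ because $pf^+=1$. Likewise $\Omega^+\Omega^-\simeq\mathrm{id}$, because $f^+p\equiv1$ modulo $K$ and $K$ acts by invertible operators. Operators of the same kind give both spectral flow statements at once.

No characters, cohomology, extension of modules or classification of lattice modules is used. Since no dimensions are counted, the theorem extends to all modules that are direct sums of Fock modules.

**Credit and prerequisites.** The idea that the Kazama–Suzuki construction changes only the Fock factors goes back to the parafermionic construction of the $N=2$ algebra [ZF], and is explicit in [CGNS, FN]. Lemma 1 is the elementary part of the theory of $Z$-operators [LW, DL, L3]. Lemma 2 adapts an argument familiar from lattice vertex algebras [D, DLM]. Both are proved below. The homomorphism in Step 1, and the idea of obtaining spectral flow from lattice translations, are from [FST, S2].

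We assume the basic facts on affine and lattice vertex superalgebras [K2]. Beyond these we quote only the Stone–von Neumann theorem and Li's construction of spectral flow, which is needed to state the theorem.

## 2. The theorem

Modules are $\mathbb Z/2$-graded weak modules. Tensor products and odd morphisms obey the Koszul sign rule. (In [S2] odd morphisms commute with all vertex operators. Composing each odd morphism with $\sqrt{-1}$ times the parity operator identifies the two conventions.) All our isomorphisms will be even. We omit vacuum tensor factors.

A *current space* in a vertex superalgebra is a finite-dimensional space $\mathfrak a$ of even vectors with
$$x(z)y(w)\sim\langle x,y\rangle(z-w)^{-2}\qquad(x,y\in\mathfrak a)$$
for a nondegenerate form. We use this form to regard weights of the zero modes $x_0$ as elements of $\mathfrak a$. The Heisenberg conformal vector $\omega^{\mathfrak a}$ is additive under orthogonal sums. A module is called *Fock* if it is the sum of its weight spaces and each vector is killed by all monomials in the modes $x_n$, $n>0$, of sufficiently large total degree.

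### The algebras

Let $\mathfrak h\subset\mathfrak g$ be a Cartan subalgebra, $\Pi\subset\Delta^+$ the simple and positive roots, and $(\,,)$ the normalized invariant form. Fix $k\ne0,-h^\vee$. Let $V_{\sf af}$ be any nonzero quotient of $V^k(\mathfrak g)$, for example $V^k(\mathfrak g)$ or $L_k(\mathfrak g)$, with Sugawara vector $\omega^{\sf af}$.

For $a\in\mathfrak h^*$ define $H_a\in\mathfrak h$ by $b(H_a)=(a,b)$. Then $\mathfrak h$ is a current space with $\langle H_a,H_b\rangle=k(a,b)$, so the weight $\mu\in\mathfrak h^*$ is identified with the current $H_\mu/k$.

Let $L^+$ be the lattice with orthonormal basis $\alpha^+$ ($\alpha\in\Delta^+$). Let $L^-$ have basis $\alpha^-$ ($\alpha\in\Pi$), with $\langle\alpha^-,\beta^-\rangle=-\delta_{\alpha\beta}$. Their lattice vertex superalgebras $V^\pm$ have current spaces $E^\pm=\mathbb C\otimes L^\pm$. As in [S2], the cocycles $\epsilon^\pm$ are bimultiplicative, take values in $\{\pm1\}$, and satisfy $\epsilon^-(\alpha^-,\beta^-)=-\epsilon^+(\alpha^+,\beta^+)$ for $\alpha,\beta\in\Pi$.

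Define linear maps
$$p:E^+\to\mathfrak h^*,\ \ \alpha^+\mapsto\alpha\ \ (\alpha\in\Delta^+),\qquad f^\pm:\mathfrak h^*\to E^\pm,\ \ \alpha\mapsto\alpha^\pm\ \ (\alpha\in\Pi).$$
Then $pf^+=1$ and $L^+=K\oplus f^+Q$, where $K=L^+\cap\ker p$. The adjoint $p^*a=\sum_{\beta\in\Delta^+}(a,\beta)\beta^+$ satisfies $\langle p^*a,p^*b\rangle=h^\vee(a,b)$, since the Killing form is $2h^\vee(\,,)$.

Let $\mathfrak t^+$ and $\mathfrak h_{\sf sc}$ consist, respectively, of the currents
$$H^+_a=H_a-p^*a\quad(a\in\mathfrak h^*),\qquad J_x=H_{px}/k+x\quad(x\in E^+).$$
We have $\langle H_a^+,H_b^+\rangle=(k+h^\vee)(a,b)$ and $\langle H^+_a,J_x\rangle=0$. Comparing dimensions gives an orthogonal decomposition
$$\mathfrak h\oplus E^+=\mathfrak h_{\sf sc}\perp\mathfrak t^+.\tag{1}$$
The projection of $x\in E^+$ to $\mathfrak h_{\sf sc}$ is $J^*_x=x+H^+_{px}/(k+h^\vee)$, and $\langle J_x^*,J_y\rangle=\langle x,y\rangle$.

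The *Kazama–Suzuki coset* $V_{\sf sc}$ is the commutant of $\mathfrak t^+$ in $V_{\sf af}\otimes V^+$. It has current space $\mathfrak h_{\sf sc}$ and conformal vector $\omega^{\sf sc}=\omega^{\sf af}+\omega^{E^+}-\omega^{\mathfrak t^+}$. Put $Q_{\sf sc}=\{J_\xi:\xi\in L^+\}$. This is the lattice of weights that are integral on all $J^*_{\alpha^+}$.

Next put $c_a=f^+a+f^-a$, so that $\langle c_a,c_b\rangle=0$. Let $\widetilde{\mathfrak h}$ and $\mathfrak t^-$ consist, respectively, of the currents
$$\widetilde H_a=k(J_{f^+a}+f^-a)=H_a+kc_a,\qquad H^-_x=J^*_x+\sum_{\alpha\in\Pi}\langle x,\alpha^+\rangle\alpha^-.$$
We have $\langle\widetilde H_a,\widetilde H_b\rangle=k(a,b)$ and $\langle\widetilde H_a,H_x^-\rangle=k\langle f^+a,x\rangle-k\langle f^+a,x\rangle=0$. Hence
$$\mathfrak h_{\sf sc}\oplus E^-=\widetilde{\mathfrak h}\perp\mathfrak t^-.\tag{2}$$
Finally, put $t^\gamma=e^{f^+\gamma}\otimes e^{f^-\gamma}\in V^+\otimes V^-$ for $\gamma\in Q$.

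### The categories and functors

Let $V$ be $V_{\sf af}$ or $V_{\sf sc}$, and write $[\lambda]$ for $\lambda+Q$ or $\lambda+Q_{\sf sc}$ accordingly. Let $\mathscr F_{[\lambda]}(V)$ be the category of Fock $V$-modules with weights in $[\lambda]$.

Call a vector space *tame* for an operator if it is the direct sum of finite-dimensional generalized eigenspaces and, for each $s\in\mathbb C$, the number $s-r$ is not an eigenvalue for $r\gg0$. Sato's category $\mathscr C_{[\lambda]}(V)$ consists of the modules $M=\bigoplus_{\nu\in[\lambda]}M_\nu$ whose weight spaces are tame for $L_0$. It is a full subcategory of $\mathscr F_{[\lambda]}(V)$, because $[L_0,x_n]=-nx_n$.

Let $M$ be a $V_{\sf af}$-module, $N$ a $V_{\sf sc}$-module, $\mu\in\mathfrak h^*$ and $\lambda\in\mathfrak h_{\sf sc}$. Put
$$
\begin{aligned}
\Omega^+(\mu)M&=\{v\in M\otimes V^+:(H^+_a)_nv=\delta_{n,0}(\mu,a)v\ \text{ for all }a\text{ and }n\ge0\},\\
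\Omega^-(\lambda)N&=\{v\in N\otimes V^-:(H^-_x)_nv=\delta_{n,0}\langle\lambda,J^*_x\rangle v\ \text{ for all }x\text{ and }n\ge0\}.
\end{aligned}
$$
A morphism $\phi$ is sent to the restriction of $\phi\otimes1$.

Let $\mu_{\sf sc}$ be the projection of $H_\mu/k$ to $\mathfrak h_{\sf sc}$, so that $\langle\mu_{\sf sc},J_x\rangle=(\mu,px)/k$. Define $\lambda_{\sf af}\in\mathfrak h^*$ by $(\lambda_{\sf af},a)=k\langle\lambda,J_{f^+a}\rangle$. Then $(\mu_{\sf sc})_{\sf af}=\mu$.

Suppose that a current $h$ pairs integrally with the weights of $V$. Li's *spectral flow* [L1, L2] turns a module $M$ into a module $\sigma_hM$ on the same space, with vertex operators $Y(\Delta(h,z)u,z)$, where
$$\Delta(h,z)=z^{h_0}\exp\Big(-\sum_{n>0}\frac{h_n}{n}(-z)^{-n}\Big).$$
The inverse of $\sigma_h$ is $\sigma_{-h}$. Let $\mathsf P$ reverse the parity of a module and keep its vertex operators. Both functors leave morphisms unchanged. For $\gamma\in Q$ and $\xi\in L^+$ put
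$$\mathsf U_{\sf sc}^\gamma=\mathsf P^{\langle f^+\gamma,f^+\gamma\rangle}\sigma_{J^*_{f^+\gamma}},\qquad \mathsf U_{\sf af}^{J_\xi}=\mathsf P^{\langle\xi,\xi\rangle}\sigma_{H_{\theta(\xi)}},$$
where $\theta(\xi)\in\mathfrak h^*$ is defined by $(\theta(\xi),a)=\langle\xi,f^+a\rangle$. These are the functors of [S2, §4.3].

**Theorem.** *The assignments*
$$F(H_a)=\widetilde H_a,\qquad F(X_\alpha)=X_\alpha\otimes t^\alpha\quad(X_\alpha\in\mathfrak g_\alpha)$$
*define an isomorphism from $V_{\sf af}$ onto the commutant of $\mathfrak t^-$ in $V_{\sf sc}\otimes V^-$. In particular $\Omega^-(\lambda)N$ is a $V_{\sf af}$-module. Moreover, the following hold both for $\mathscr X=\mathscr C$ and for $\mathscr X=\mathscr F$.*

*(i) For every $\mu\in\mathfrak h^*$, the functors*
$$\Omega^+(\mu):\mathscr X_{[\mu]}(V_{\sf af})\rightleftarrows\mathscr X_{[\mu_{\sf sc}]}(V_{\sf sc}):\Omega^-(\mu_{\sf sc})$$
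*are mutually quasi-inverse.*

*(ii) For $\mu\in\mathfrak h^*$ and $\gamma\in Q$, the functor $\mathsf U^\gamma_{\sf sc}$ is an isomorphism $\mathscr X_{[\mu_{\sf sc}]}(V_{\sf sc})\to\mathscr X_{[(\mu-\gamma)_{\sf sc}]}(V_{\sf sc})$, and $\Omega^+(\mu-\gamma)\simeq\mathsf U_{\sf sc}^\gamma\,\Omega^+(\mu)$ on $\mathscr X_{[\mu]}(V_{\sf af})$.*

*(iii) For $\lambda\in\mathfrak h_{\sf sc}$ and $\gamma\in Q_{\sf sc}$, the functor $\mathsf U^\gamma_{\sf af}$ is an isomorphism $\mathscr X_{[\lambda_{\sf af}]}(V_{\sf af})\to\mathscr X_{[(\lambda+\gamma)_{\sf af}]}(V_{\sf af})$, and $\Omega^-(\lambda+\gamma)\simeq\mathsf U_{\sf af}^\gamma\,\Omega^-(\lambda)$ on $\mathscr X_{[\lambda]}(V_{\sf sc})$.*

For $\mathscr X=\mathscr C$ and $V_{\sf af}$ universal or simple, this is [S2, Proposition 2.11 and Theorem 3.9].

## 3. Two lemmas

Let $A$ be a vertex superalgebra with current space $\mathfrak a$, and assume that $A$ is a Fock module over itself. For a Fock module $M$, let $M^\circ=\bigoplus_\nu M^\circ_\nu$ be the space of *primary* vectors, meaning those killed by all $x_n$ with $x\in\mathfrak a$ and $n>0$.

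Let $\pi$ be the polynomial algebra generated by the negative modes. The Stone–von Neumann theorem [K1, Lemma 9.13] says that the action map $\pi\otimes M^\circ\to M$ is bijective. So a morphism is determined by its restriction to $M^\circ$, and naturality can be checked there. Let $\mathrm{pr}:M\to M^\circ$ be the projection that takes the constant term in $\pi$.

For $u\in A^\circ_\alpha$ put
$$\Gamma_-(\alpha,z)=\exp\sum_{n>0}\frac{\alpha_{-n}}nz^n,\qquad\Gamma_+(\alpha,z)=\exp\Big(-\sum_{n>0}\frac{\alpha_n}nz^{-n}\Big),$$
$$Z(u,z)=\Gamma_-(\alpha,z)^{-1}\,Y(u,z)\,\Gamma_+(\alpha,z)^{-1}.$$
By the Fock condition, $Z(u,z)$ is a well-defined map $M\to M((z))$.

**Lemma 1.** *The operator $Z(u,z)$ maps $M^\circ_\nu$ to $M^\circ_{\nu+\alpha}((z))$, and on $M=\pi\otimes M^\circ$ we have*
$$Y(u,z)=\Gamma_-(\alpha,z)\Gamma_+(\alpha,z)\otimes Z(u,z).\tag{3}$$
*Suppose that $A$ is generated by $\mathfrak a$ and a set $G$ of primary weight vectors. Let $M,M'$ be Fock modules. Then every even weight-preserving linear bijection $\phi:M^\circ\to M'^\circ$ that commutes with $Z(u,z)$ for all $u\in G$ extends to an isomorphism of $A$-modules.*

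*Proof.* The commutator formula gives $[x_n,Y(u,z)]=\langle x,\alpha\rangle z^nY(u,z)$. The same relation holds for $\Gamma_-$ when $n>0$ and for $\Gamma_+$ when $n<0$, and in all other cases $x_n$ commutes with $\Gamma_\pm$. Hence $Z(u,z)$ commutes with the nonzero modes and adds $\alpha$ to weights. This proves (3). Now $1\otimes\phi$ commutes with the fields of $\mathfrak a$ and, by (3), with those of $G$. It therefore commutes with all fields of $A$. ∎

We will use three immediate consequences of the definition of $Z$.

- On $(M\otimes M')^\circ=M^\circ\otimes M'^\circ$ we have $Z(u\otimes v,z)=Z(u,z)\otimes Z(v,z)$.
- $Z(u,z)$ depends only on the fields of $u$ and $\alpha$. It is unchanged on passing to a subalgebra that contains $u$, with a smaller current space that contains $\alpha$.
- The $e^\xi$ form a basis of $(V^\pm)^\circ$, and $Z(e^\xi,z)e^{\xi'}=\epsilon^\pm(\xi,\xi')z^{\langle\xi,\xi'\rangle}e^{\xi+\xi'}$.

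**Lemma 2.** *Let $\Lambda\subset\mathfrak a$ be a lattice that pairs integrally with the weights of $A$. Suppose given vectors $e^\kappa\in A^\circ_\kappa$ for $\kappa\in\Lambda$, of parity $|\kappa|=\langle\kappa,\kappa\rangle\bmod2$, satisfying the lattice relations*
$$e^0=\mathbf 1,\qquad\partial e^\kappa=\kappa_{-1}e^\kappa,\qquad Z(e^\kappa,z)e^{\kappa'}=\pm z^{\langle\kappa,\kappa'\rangle}e^{\kappa+\kappa'}.$$
*Then the weights of every Fock module $M$ pair integrally with $\Lambda$. There are linear bijections $T_\kappa:M^\circ_\nu\to M^\circ_{\nu+\kappa}$ of parity $|\kappa|$, commuting with all morphisms, such that:*

*(a) $Z(e^\kappa,z)m=(-1)^{|\kappa||m|}(-z)^{\langle\kappa,\nu\rangle}T_\kappa m$ for homogeneous $m\in M^\circ_\nu$;*

*(b) $T_0=1$ and $T_\kappa T_{\kappa'}=\pm T_{\kappa+\kappa'}$, with a sign depending only on $\kappa$ and $\kappa'$;*

*(c) $Z(u,z)T_\kappa=z^{\langle\kappa,\alpha\rangle}T_\kappa Z(u,z)$ for $u\in A^\circ_\alpha$.*

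*Proof.* Let $m\in M^\circ_\nu$ and $d=\langle\kappa,\nu\rangle$. Apply $\partial_zY(e^\kappa,z)={:}\kappa(z)Y(e^\kappa,z){:}$ to $m$, and then apply $\mathrm{pr}$. This gives $z\partial_zZ(e^\kappa,z)m=d\,Z(e^\kappa,z)m$. Hence
$$Z(e^\kappa,z)m=z^dS_\kappa m$$
for a linear operator $S_\kappa$ on $M^\circ$, and $S_\kappa m=0$ if $d\notin\mathbb Z$.

Let $u\in A^\circ_\alpha$ be homogeneous, and put $n=\langle\kappa,\alpha\rangle\in\mathbb Z$ and $\varepsilon=(-1)^{|\kappa||u|}$. The previous paragraph, applied to the module $A$, gives $Y(e^\kappa,z)u=z^n(S_\kappa u+O(z))$. So the Borcherds identity reduces to
$$(z-w)^{-n-1}Y(e^\kappa,z)Y(u,w)-\varepsilon(-w+z)^{-n-1}Y(u,w)Y(e^\kappa,z)=\delta(z,w)\,Y(S_\kappa u,w).$$
Here $\delta(z,w)=\sum_{j\in\mathbb Z}z^jw^{-j-1}$, and binomials are expanded in nonnegative powers of the second summand.

By (3) and the relation $\Gamma_+(\kappa,z)\Gamma_-(\alpha,w)=(1-w/z)^n\,\Gamma_-(\alpha,w)\Gamma_+(\kappa,z)$, we have
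$$
\begin{aligned}
\mathrm{pr}\,Y(e^\kappa,z)Y(u,w)m&=(1-w/z)^nz^{d+n}S_\kappa Z(u,w)m,\\
\mathrm{pr}\,Y(u,w)Y(e^\kappa,z)m&=(1-z/w)^nz^{d}Z(u,w)S_\kappa m.
\end{aligned}
$$
Substituting gives
$$\frac{z^d}{z-w}\,S_\kappa Z(u,w)m-\frac{z^d}{-w+z}\,\varepsilon(-w)^{-n}Z(u,w)S_\kappa m=\delta(z,w)\,Z(S_\kappa u,w)m.$$
If $d\notin\mathbb Z$, the left side is zero, and the choice $u=e^{-\kappa}$ forces $m=0$. This proves integrality. For $d\in\mathbb Z$, the coefficients of $z^{d-1}$ and $z^d$ give
$$S_\kappa Z(u,w)m=w^{-d}Z(S_\kappa u,w)m=\varepsilon(-w)^{-n}Z(u,w)S_\kappa m.\tag{4}$$

Put $T_\kappa m=(-1)^{|\kappa||m|+d}S_\kappa m$. Then (a) holds, and the equality of the outer terms of (4) is (c). The first equality of (4), with $u=e^{\kappa'}$, gives $S_\kappa S_{\kappa'}=\pm S_{\kappa+\kappa'}$. Passing to $T$ multiplies this sign by $(-1)^{|\kappa||\kappa'|+\langle\kappa,\kappa'\rangle}$. This proves (b), and hence bijectivity. Finally, $S_\kappa$ supercommutes with morphisms, so $T_\kappa$ commutes with them. ∎

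## 4. Proof of the theorem

Steps 1–5 treat $\mathscr X=\mathscr F$. Step 6 shows that all the functors preserve $\mathscr C$.

### Step 1. The map $F$ on the universal affine algebra

Put $\bar t^\gamma=e^{f^-\gamma}\otimes e^{f^+\gamma}\in V^-\otimes V^+$. Both $t^\gamma$ and $\bar t^\gamma$ are even, and for $\beta,\gamma\in Q$,
$$Z(t^\beta,z)t^\gamma=t^{\beta+\gamma},\qquad Z(\bar t^\beta,z)\bar t^\gamma=\bar t^{\beta+\gamma}.\tag{5}$$
Indeed, the exponent of $z$ is $\langle c_\beta,c_\gamma\rangle=0$. The Koszul sign and the product of the two cocycles both equal $(-1)^{\operatorname{ht}\beta\operatorname{ht}\gamma}$, so they cancel.

It follows that $Y(t^\alpha,z)t^\beta=(1+z(c_\alpha)_{-1}+O(z^2))t^{\alpha+\beta}$. For root vectors this gives
$$Y(FX_\alpha,z)FX_\beta=\frac{k(X_\alpha,X_\beta)}{z^2}+\frac{[X_\alpha,X_\beta]\otimes t^{\alpha+\beta}+k(X_\alpha,X_\beta)c_\alpha}{z}+O(1).$$
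The second numerator is $F[X_\alpha,X_\beta]$, because $(X_\alpha,X_\beta)=0$ unless $\beta=-\alpha$, and $[X_\alpha,X_{-\alpha}]=(X_\alpha,X_{-\alpha})H_\alpha$.

The vector $FX_\alpha$ is primary for $\mathfrak h\oplus E^+\oplus E^-$, of weight $H_\alpha/k+c_\alpha=\widetilde H_\alpha/k$. Since $\langle\widetilde H_a,\widetilde H_b\rangle=k(a,b)$, the remaining affine operator products hold as well. By (1) and (2), $\widetilde{\mathfrak h}$ is orthogonal to $\mathfrak t^+$ and $\mathfrak t^-$, so $F\mathfrak g$ commutes with both. Thus $F$ defines a homomorphism from $V^k(\mathfrak g)$ to the commutant of $\mathfrak t^-$ in $V_{\sf sc}\otimes V^-$. For the moment we regard $\Omega^-(\lambda)N$ as a $V^k(\mathfrak g)$-module.

### Step 2. The coset functors relabel weights

Let $M\in\mathscr F_{[\mu]}(V_{\sf af})$ and $N\in\mathscr F_{[\lambda]}(V_{\sf sc})$. The modules $\Omega^+(\mu)M$ and $\Omega^-(\lambda)N$ inherit the Fock property from $M\otimes V^+$ and $N\otimes V^-$. We claim that their primary weight spaces are exactly
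$$(\Omega^+(\mu)M)^\circ_{\mu_{\sf sc}+J_\xi}=M^\circ_{\mu+p\xi}\otimes e^\xi\qquad(\xi\in L^+),\tag{6}$$
$$(\Omega^-(\lambda)N)^\circ_{\lambda_{\sf af}+\gamma}=N^\circ_{\lambda+J_{f^+\gamma}}\otimes e^{f^-\gamma}\qquad(\gamma\in Q).\tag{7}$$

By (1), a vector of $M\otimes V^+$ is primary for both $\mathfrak t^+$ and $\mathfrak h_{\sf sc}$ exactly when it lies in $\bigoplus M^\circ_\nu\otimes e^\xi$. On such a summand $(H^+_a)_0$ acts by $(\nu-p\xi,a)$, so we need $\nu=\mu+p\xi$. The total weight is then $H_\mu/k+J_\xi$, which projects to $\mu_{\sf sc}+J_\xi$. This proves (6).

For (7) use (2) in the same way. On $N^\circ_\nu\otimes e^{f^-\gamma}$ the operator $(H^-_x)_0$ acts by $\langle\nu-J_{f^+\gamma},J_x^*\rangle$, so we need $\nu=\lambda+J_{f^+\gamma}$. The total weight is then $\lambda+\widetilde H_\gamma/k$, whose pairing with $\widetilde H_a$ is $(\lambda_{\sf af}+\gamma,a)$.

In particular both functors land in the stated blocks. Applying (6) to $V_{\sf sc}=\Omega^+(0)V_{\sf af}$ shows that its weights lie in $Q_{\sf sc}$, and that
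$$(V_{\sf sc})^\circ_{J_\xi}=(V_{\sf af})^\circ_{p\xi}\otimes e^\xi.\tag{8}$$
The weight of these vectors in $\mathfrak h\oplus E^+$ is also $J_\xi$. Their $Z$-operators can therefore be computed in $V_{\sf af}\otimes V^+$, one tensor factor at a time.

### Step 3. The composite $\Omega^-\Omega^+$

Let $M\in\mathscr F_{[\mu]}(V_{\sf af})$ and $M'=\Omega^-(\mu_{\sf sc})\Omega^+(\mu)M$. By (6), (7) and $pf^+=1$, we have $M'^\circ_{\mu+\gamma}=M^\circ_{\mu+\gamma}\otimes t^\gamma$. Define
$$\eta(m)=m\otimes t^\gamma\qquad(m\in M^\circ_{\mu+\gamma}).$$
The $Z$-operator of $X_\alpha$ on $M'^\circ$ is $Z(X_\alpha,z)\otimes Z(t^\alpha,z)$. By (5), $\eta$ commutes with the $Z$-operators of all $X_\alpha$. By Lemma 1 it extends to an isomorphism $M\to M'$ of $V^k(\mathfrak g)$-modules, which is visibly natural in $M$.

Now take $M=V_{\sf af}$ and $\mu=0$, so that $M'$ is the commutant of $\mathfrak t^-$ in $V_{\sf sc}\otimes V^-$. If $v\in V^k(\mathfrak g)$ has image $\bar v$ in $V_{\sf af}$, then
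$$\eta(\bar v)=\eta(v_{(-1)}\mathbf 1)=F(v)_{(-1)}\mathbf 1=F(v).$$
So $F$ descends to $V_{\sf af}$, where it equals the bijection $\eta$. This proves the first assertion of the theorem. It also shows that
$$F(v)=v\otimes t^\beta\qquad\text{for all }v\in(V_{\sf af})^\circ_\beta.\tag{9}$$

### Step 4. The composite $\Omega^+\Omega^-$

Let $N\in\mathscr F_{[\mu_{\sf sc}]}(V_{\sf sc})$ and $N'=\Omega^+(\mu)\Omega^-(\mu_{\sf sc})N$. Write $N[\xi]=N^\circ_{\mu_{\sf sc}+J_\xi}$, and likewise for $N'$. By (6) and (7),
$$N'[f^+\gamma]=N[f^+\gamma]\otimes\bar t^\gamma.$$

For $\kappa\in K$ we have $J_\kappa=\kappa$, and $e^\kappa\in(V_{\sf sc})^\circ_\kappa$ by (8). So Lemma 2 applies to $A=V_{\sf sc}$ and $\Lambda=K$. Define
$$\psi(T_\kappa m)=T_\kappa(m\otimes\bar t^\gamma)\qquad(\kappa\in K,\ m\in N[f^+\gamma]),$$
where $T_\kappa$ is taken in $N$ on the left and in $N'$ on the right. Since $L^+=K\oplus f^+Q$ and each $T_\kappa$ is bijective, $\psi$ is a well-defined even weight-preserving bijection $N^\circ\to N'^\circ$. It is natural in $N$ because $T_\kappa$ commutes with morphisms.

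The algebra $V_{\sf sc}$ is generated by $\mathfrak h_{\sf sc}$, the $e^\kappa$ with $\kappa\in K$, and the vectors
$$u=v\otimes e^{f^+\beta}\qquad(\beta\in Q,\ v\in(V_{\sf af})^\circ_\beta).$$
Indeed, the leading coefficient of $Y(e^\kappa,z)u$ is $\pm v\otimes e^{\kappa+f^+\beta}$, and by (8) these vectors span $(V_{\sf sc})^\circ$.

By Lemma 2(b), $\psi$ commutes with every $T_\kappa$. By Lemma 2(a), it therefore commutes with every $Z(e^\kappa,z)$.

By (9), the generator $u$ acts on $N'\subset N\otimes V^-\otimes V^+$ through $F(v)\otimes e^{f^+\beta}=u\otimes\bar t^\beta$. Hence, for $m\in N[f^+\gamma]$, equation (5) gives
$$Z(u,z)\psi(m)=Z(u,z)m\otimes\bar t^{\beta+\gamma}=\psi(Z(u,z)m).$$
Lemma 2(c), applied in both $N$ and $N'$, extends this identity from $m$ to every $T_\kappa m$, and so to all of $N^\circ$.

By Lemma 1, $\psi$ extends to a natural isomorphism $N\to N'$. This proves (i).

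### Step 5. Spectral flow

For a current $x$ we have $\Delta(h,z)x=x+\langle h,x\rangle z^{-1}\mathbf 1$. For a primary vector $u$ of weight $\alpha$ we have $\Delta(h,z)u=z^{\langle h,\alpha\rangle}u$. Thus $\sigma_h$ leaves $M^\circ$ unchanged, adds $h$ to all weights, and multiplies $Z(u,z)$ by $z^{\langle h,\alpha\rangle}$. In particular it is an isomorphism $\mathscr F_{[\lambda]}(V)\to\mathscr F_{[\lambda+h]}(V)$.

We treat the following two cases together, identifying $V_{\sf af}$ with its image under $F$ in the second.

| | $A$ | $V$ | $\mathfrak v$ | $\mathfrak t$ | $\Lambda$ | $W$ |
|---|---|---|---|---|---|---|
| (ii) | $V_{\sf af}\otimes V^+$ | $V_{\sf sc}$ | $\mathfrak h_{\sf sc}$ | $\mathfrak t^+$ | $L^+$ | $M\otimes V^+$ |
| (iii) | $V_{\sf sc}\otimes V^-$ | $V_{\sf af}$ | $\widetilde{\mathfrak h}$ | $\mathfrak t^-$ | $K\oplus L^-$ | $N\otimes V^-$ |

In both cases $A$ has current space $\mathfrak v\perp\mathfrak t$, the commutant of $\mathfrak t$ is $V$, and Lemma 2 applies to $A$ and $\Lambda$. For $\tau\in\mathfrak t^*$, let $W^\tau$ be the $V$-module of $\mathfrak t$-primary vectors in $W$ of $\mathfrak t$-weight $\tau$.

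Let $\kappa\in\Lambda$ have projection $h$ to $\mathfrak v$, and put $\tau'=\tau+\langle\kappa,\cdot\,\rangle$. Then $T_\kappa$ maps $(W^\tau)^\circ$ bijectively onto $(W^{\tau'})^\circ$, has parity $|\kappa|$, and adds $h$ to $\mathfrak v$-weights. By Lemma 2(c),
$$Z(u,z)T_\kappa=T_\kappa\,z^{\langle h,\alpha\rangle}Z(u,z)\qquad(u\in V^\circ_\alpha).$$
So by Lemma 1 it extends to a natural isomorphism
$$\mathsf P^{|\kappa|}\sigma_hW^\tau\simeq W^{\tau'}.\tag{10}$$

For (ii), take $\kappa=f^+\gamma$. Then $h=J^*_{f^+\gamma}$ and $\langle\kappa,H^+_a\rangle=-(\gamma,a)$, so (10) reads
$$\mathsf U^\gamma_{\sf sc}\Omega^+(\mu)M\simeq\Omega^+(\mu-\gamma)M.$$
Projecting $J_{f^+\gamma}=H_\gamma/k+f^+\gamma$ to $\mathfrak h_{\sf sc}$ gives $h\equiv-\gamma_{\sf sc}\pmod{Q_{\sf sc}}$. So $\mathsf U_{\sf sc}^\gamma$ has the stated target.

For (iii), write $\gamma=J_\xi$ and take
$$\kappa=\xi-c_{p\xi}=J_\xi-\widetilde H_{p\xi}/k\ \in K\oplus L^-.$$
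The first expression gives $|\kappa|\equiv\langle\xi,\xi\rangle\pmod 2$ and $\langle\kappa,\widetilde H_a\rangle=k\langle\xi,f^+a\rangle$, so $h=\widetilde H_{\theta(\xi)}$. The second gives $\langle\kappa,H^-_x\rangle=\langle\gamma,J^*_x\rangle$. Thus (10) reads
$$\mathsf U^\gamma_{\sf af}\Omega^-(\lambda)N\simeq\Omega^-(\lambda+\gamma)N.$$
The functor $\mathsf U^\gamma_{\sf af}$ shifts weights in $\mathfrak h^*$ by $k\theta(\xi)$. Since $\gamma_{\sf af}=p\xi+k\theta(\xi)\equiv k\theta(\xi)\pmod Q$, it has the stated target.

### Step 6. The finiteness conditions

By (1), the two algebras share the vector
$$\omega^\circ:=\omega^{\sf af}-\omega^{\mathfrak h}=\omega^{\sf sc}-\omega^{\mathfrak h_{\sf sc}}.$$
This is the usual coset Virasoro vector, so it commutes with the currents, that is, it is primary of weight $0$. Hence it is fixed by each $\Delta(h,z)$, and by (9) it is fixed by $F$. Put $D=\omega^\circ_{(1)}$.

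For a Fock module over either algebra, $L_0$ acts on $M_\nu=\pi\otimes M^\circ_\nu$ as
$$\deg\otimes1+1\otimes D+\tfrac12\langle\nu,\nu\rangle.$$
The graded pieces of $\pi$ are finite-dimensional and lie in degrees $0,1,2,\dots$, and the piece of degree $0$ is $\mathbb C$. So $M_\nu$ is tame for $L_0$ if and only if $M^\circ_\nu$ is tame for $D$.

In (6) and (7), $D$ acts on the first tensor factor alone. Therefore $\Omega^+$, $\Omega^-$, $\sigma_h$ and $\mathsf P$ only relabel the spaces $M^\circ_\nu$ together with their operators $D$. All these functors thus preserve the full subcategories $\mathscr C$, and the theorem for $\mathscr C$ follows from the theorem for $\mathscr F$. ∎

## References

[CDS] T. Creutzig, X. Dai, B. Song, *Feigin–Semikhatov duality at the critical level*, arXiv:2607.02155.

[CGNS] T. Creutzig, N. Genra, S. Nakatsuka, R. Sato, *Correspondences of categories for subregular W-algebras and principal W-superalgebras*, arXiv:2104.00942.

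[D] C. Dong, *Vertex algebras associated with even lattices*, J. Algebra 161 (1993).

[DL] C. Dong, J. Lepowsky, *Generalized Vertex Algebras and Relative Vertex Operators*, Birkhäuser, 1993.

[DLM] C. Dong, H. Li, G. Mason, *Regularity of rational vertex operator algebras*, Adv. Math. 132 (1997).

[FN] J. Fasquel, S. Nakatsuka, *Orthosymplectic Feigin–Semikhatov duality*, arXiv:2307.14574.

[FST] B. L. Feigin, A. M. Semikhatov, I. Yu. Tipunin, *Equivalence between chain categories of representations of affine sl(2) and N=2 superconformal algebras*, J. Math. Phys. 39 (1998), arXiv:hep-th/9701043.

[K1] V. Kac, *Infinite Dimensional Lie Algebras*, 3rd ed., Cambridge University Press, 1990.

[K2] V. Kac, *Vertex Algebras for Beginners*, 2nd ed., American Mathematical Society, 1998.

[KS] Y. Kazama, H. Suzuki, *New N=2 superconformal field theories and superstring compactification*, Nucl. Phys. B 321 (1989).

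[L1] H. Li, *Local systems of twisted vertex operators, vertex operator superalgebras and twisted modules*, Contemp. Math. 193 (1996).

[L2] H. Li, *The physics superselection principle in vertex operator algebra theory*, J. Algebra 196 (1997).

[L3] H. Li, *On abelian coset generalized vertex algebras*, arXiv:math/0008062.

[LW] J. Lepowsky, R. L. Wilson, *The structure of standard modules, I*, Invent. Math. 77 (1984).

[S1] R. Sato, *Equivalences between weight modules via N=2 coset constructions*, arXiv:1605.02343.

[S2] R. Sato, *Kazama–Suzuki coset construction and its inverse*, arXiv:1907.02377.

[ZF] A. B. Zamolodchikov, V. A. Fateev, *Disorder fields in two-dimensional conformal quantum field theory and N=2 extended supersymmetry*, Sov. Phys. JETP 63 (1986).
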